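\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Flt}{Flt}

\title{The Strength of Triangle and Simplex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the triangle closure approximates every two-row corner polyhedron within a factor of \((1+\sqrt2)/2\), and that no smaller factor is valid.
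This constant was previously known to lie between \(9/8\) and \(3/2\).
For \(n\) rows and a fractional vertex of denominator \(s\), the known factor for simplex cuts is \(s\) times an exponential in \(n\).
We reduce it to \((\sqrt s+n^{O(1)})^2\) and prove the lower bound \((1-n2^{1-n})(s+1)\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(f\in\RR^n\setminus\ZZ^n\) and let \(R=(r_1,\dots,r_k)\) be a list of vectors in \(\RR^n\).
The \emph{corner polyhedron} of \((R,f)\) is the convex hull of the points \(z\in\RR^k_{\geq0}\) such that \(f+\sum_j z_jr_j\in\ZZ^n\).
A closed, full-dimensional convex set \(L\subseteq\RR^n\) is \emph{lattice-free} if its interior misses \(\ZZ^n\).
If \(f\) is an interior point of such a set, the \emph{gauge} \(\psi_L(r)\coloneqq\inf\{t>0: f+r/t\in L\}\) is non-negative and sublinear, and the \emph{intersection cut}
\[
\sum_{j=1}^k\psi_L(r_j)z_j\geq1
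\]
is valid for the corner polyhedron \cite{Balas}.
Write \(C_*(R,f)\) for the set of \(z\geq0\) which satisfy all intersection cuts.
For rational data this is the corner polyhedron itself \cite{Zambelli}.
The \emph{\(i\)-hedral closure} \(C_i(R,f)\) is the larger set obtained by using only polyhedra \(L\) with at most \(i\) facets.
Its \emph{approximation factor} is
\[
\rho_i(f)\coloneqq\inf\left\{\alpha>0: C_i(R,f)\subseteq\tfrac1\alpha C_*(R,f)\text{ for all }R\right\}.
\]
We call \(C_{n+1}(R,f)\) the \emph{simplex closure}, or the \emph{triangle closure} when \(n=2\).
In this paper we find the exact worst-case factor of the triangle closure, and we determine the factor of the simplex closure almost exactly when \(f\) has large denominator.

Corner polyhedra model the cutting planes which can be read from \(n\) rows of the tableau of a mixed-integer program.
For two rows the strongest cuts come from strips, triangles and quadrilaterals \cite{ALWW,Lovasz}, and it is natural to ask how much is lost by keeping only the simpler ones.
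Basu, Bonami, Cornu\'ejols and Margot \cite{BBCM} showed that strips alone can be arbitrarily weak, that triangle cuts imply the cuts from strips, and that the triangle closure has factor at most \(2\).
Awate, Cornu\'ejols, Guenin and Tun\c{c}el \cite{ACGT} lowered this to \(3/2\) and gave examples with factor \(9/8\).
Our first result closes the gap.

\begin{theorem}\label{thm:plane}
We have
\[
\sup_{f\in\RR^2\setminus\ZZ^2}\rho_3(f)=\frac{1+\sqrt2}{2}=1.2071\ldots,
\]
and this value is approached by rational instances with four vectors \(r_j\).
\end{theorem}

In higher dimensions the factor of the simplex closure depends on the arithmetic of \(f\).
The \emph{denominator} of a rational point \(f\) is the least positive integer \(s\) with \(sf\in\ZZ^n\).
The \emph{flatness constant} \(\Flt(n)\) is the supremum of the lattice widths of lattice-free sets in \(\RR^n\).
It satisfies \(\Flt(n)=O(n\log^3n)\) by \cite{RR}; see \cite{LRR} for more recent work.
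Averkov, Basu and Paat \cite{ABP} proved that \(\sup_f\rho_i(f)\) is finite only when \(i>2^{n-1}\).
For a fixed point \(f\) of denominator \(s\) they showed that \(\rho_i(f)\) is infinite when \(i\leq n\), while
\begin{equation}\label{eq:ABP}
\rho_{n+1}(f)<4^{n-1}\Flt(n)\,s.
\end{equation}
The same factor appears in the work of Basu and Sankaranarayanan on efficient cut generating functions \cite{BS}.
Our second result removes the exponential and, for large \(s\), also the flatness constant from the leading term.

\begin{theorem}\label{thm:simplex}
Let \(n\geq2\) and let \(f\in\RR^n\) have denominator \(s\geq2\).
For \(n+1\leq i\leq2n\) put \(d=2n-i\) and \(F=\Flt(n)\). Then
\[
\left(1-\frac{i-1}{2^{n-1}}\right)(s+1)\;\leq\;\rho_i(f)\;\leq\;\min\left\{(s+d)F,\ s+4\sqrt{dFs}+9(d+1)F^2\right\}.
\]
\end{theorem}

The first upper bound is smaller than the one in \eqref{eq:ABP} for every \(n\geq2\) and every \(s\).
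The second gives \(\rho_{n+1}(f)\leq(\sqrt s+3F\sqrt n)^2\).
Thus, for fixed \(n\) and \(s\to\infty\), every limit point of \(\rho_{n+1}(f)/s\) lies between \(1-n2^{1-n}\) and \(1\).
Both upper bounds are obtained by replacing a given cut with a single cut of the permitted kind, and in this stronger form the leading coefficient \(1\) is exact whenever \(i\leq2^{n-1}\) (see Remark~\ref{rem:single}).
We do not determine the order of growth in \(n\) when \(s\) is fixed.

In Section~\ref{sec:quad} we approximate a quadrilateral cut by an average of four triangle cuts, and show that this average is optimal when \(f\) lies in the inscribed lattice square.
In Section~\ref{sec:triangle} we optimise the resulting formula and prove Theorem~\ref{thm:plane}.
In Section~\ref{sec:slices} we show that a cut can be lifted from a lattice hyperplane with only an additive loss, and we use the first two widths of a lattice-free set to choose the hyperplane.
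Finally, Section~\ref{sec:simplex} contains the proof of Theorem~\ref{thm:simplex}.

\section{Approximating Quadrilateral Cuts}
\label{sec:quad}

In this section \(n=2\).
By a \emph{triangle} we mean a lattice-free polyhedron with at most three facets which has \(f\) in its interior, so that strips are included.
We use the following classification.

\begin{theorem}[\cite{Lovasz,BCCZ,DW}]\label{thm:classification}
Every lattice-free set in \(\RR^2\) is contained in a maximal one.
A maximal lattice-free set is either a polyhedron with at most three facets, or a quadrilateral with exactly one lattice point in the relative interior of each edge.
In the second case these four points are the vertices of a parallelogram of area \(1\).
\end{theorem}

Affine unimodular maps preserve approximation factors, so we may take the four points to be
\[
p_1=(1,0),\quad p_2=(1,1),\quad p_3=(0,1),\quad p_4=(0,0).
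\]
Indices are read modulo \(4\) in this section and the next.
Define the affine functions
\[
\ell_1=y,\quad \ell_2=1-x,\quad \ell_3=1-y,\quad \ell_4=x.
\]
Then \(\ell_j+\ell_{j+2}=1\), and \(p_j\) is the common zero of \(\ell_j\) and \(\ell_{j+1}\).
Notice that every lattice point satisfies both \(\ell_j\leq0\) and \(\ell_{j+1}\leq0\) for some \(j\).
The edge through \(p_j\) meets the unit square only at \(p_j\), so the quadrilateral is
\[
Q=\{\ell_j+\kappa_j\ell_{j+1}\geq0\text{ for }j=1,\dots,4\}
\]
for some \(\kappa_1,\dots,\kappa_4>0\).
Conversely, any four positive numbers define a lattice-free quadrilateral in this way.
Let \(q_j\) be the vertex between \(p_{j-1}\) and \(p_j\), as in Figure~\ref{fig:quad}, and put \(\gamma_j\coloneqq\kappa_{j-1}+1/\kappa_j\).
Solving for \(q_j\) gives
\begin{equation}\label{eq:vertex}
\gamma_j\ell_{j-1}(q_j)=\kappa_{j-1},\qquad \gamma_j\ell_j(q_j)=-1,\qquad \gamma_j\ell_{j+1}(q_j)=1/\kappa_j.
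\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2cm,y=2cm]
\draw[fill=gray!30] (0.2,-0.4) -- (1.4,0.2) -- (0.8,1.4) -- (-0.4,0.8) -- cycle;
\draw[dashed] (0,0) rectangle (1,1);
\foreach \p in {(0,0),(1,0),(1,1),(0,1),(0.5,0.5)}{\fill \p circle (1.5pt);}
\node[anchor=north west] at (1,0) {\(p_1\)};
\node[anchor=south west] at (1,1) {\(p_2\)};
\node[anchor=south east] at (0,1) {\(p_3\)};
\node[anchor=north east] at (0,0) {\(p_4\)};
\node[anchor=north] at (0.2,-0.4) {\(q_1\)};
\node[anchor=west] at (1.4,0.2) {\(q_2\)};
\node[anchor=south] at (0.8,1.4) {\(q_3\)};
\node[anchor=east] at (-0.4,0.8) {\(q_4\)};
\node[anchor=west] at (0.5,0.5) {\(f\)};
\end{tikzpicture}
\caption{The quadrilateral \(Q\) with all \(\kappa_j=\frac12\).}
\label{fig:quad}
\end{figure}

Fix an interior point \(f\) of \(Q\) and write \(\lambda_j\coloneqq\ell_j(f)\).
We define
\begin{gather*}
D_j\coloneqq\kappa_j\gamma_j+\gamma_{j+1}=1+\kappa_j+\kappa_{j-1}\kappa_j+\frac1{\kappa_{j+1}},\qquad
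M_j\coloneqq\max\{\lambda_{j+1},\ \kappa_{j+1}\kappa_{j+2}\lambda_{j+3}\},\\
\mu\coloneqq\kappa_1\kappa_2\kappa_3\kappa_4,\qquad N\coloneqq\sum_{j=1}^4D_jM_j.
\end{gather*}
Each \(M_j\) is positive since \(\lambda_{j+1}+\lambda_{j+3}=1\).
Exchanging \(x\) and \(y\) permutes and inverts the \(\kappa_j\), so we can always arrange that \(\mu\leq1\).

\begin{proposition}\label{prop:upper}
If \(\mu\leq1\), there are triangles \(T_1,\dots,T_4\) and weights \(\omega_j\geq0\) with sum \(1\) such that
\[
\sum_{j=1}^4\omega_j\psi_{T_j}\leq\left(1+\frac{1-\mu}{N}\right)\psi_Q.
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
If \(\mu\leq1\) and \(f\in(0,1)^2\), then \(\rho_3(f)\geq1+(1-\mu)/N\).
\end{proposition}

As in \cite{BBCM,ACGT}, we compare gauges along the four rays through the vertices of \(Q\).
Put \(r_j\coloneqq\gamma_j(q_j-f)\), so that \(\psi_Q(r_j)=\gamma_j\).
By \eqref{eq:vertex}, both \(\ell_j\) and \(\ell_{j+1}\) vanish at \((\kappa_j\gamma_jq_j+\gamma_{j+1}q_{j+1})/D_j\). Hence
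\begin{equation}\label{eq:rays}
\kappa_jr_j+r_{j+1}=D_j(p_j-f).
\end{equation}
For \(v\in\RR^4\) write \(U_j(v)\coloneqq\kappa_jv_j+v_{j+1}\), so that \(U_j(\gamma)=D_j\).
Let \(v^j\in\RR^4\) be the vector with entries
\[
v^j_{j+1}=1,\quad v^j_{j+2}=-\kappa_{j+1},\quad v^j_{j+3}=\kappa_{j+1}\kappa_{j+2},\quad v^j_j=-\kappa_{j+1}\kappa_{j+2}\kappa_{j+3}.
\]
Then \(U_j(v^j)=1-\mu\), and \(U_m(v^j)=0\) for \(m\neq j\).
It follows that
\begin{equation}\label{eq:inverse}
\sum_{j=1}^4U_j(v)\,v^j=(1-\mu)v\qquad\text{for all }v\in\RR^4.
\end{equation}
Indeed, for \(\mu\neq1\) this says that a right inverse of a square matrix is a left inverse, and the case \(\mu=1\) follows by continuity.

The next lemma builds a triangle from a prescribed change \(v\) in the four values of the gauge.

\begin{lemma}\label{lem:build}
Let \(v\in\RR^4\) satisfy \(U_j(v)\geq0\) for all \(j\), and suppose that \(\max\{\lambda_jv_j:\lambda_j>0\}=1\).
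Then there is a triangle \(T\) with \(\psi_T(r_j)\leq\gamma_j+v_j\) for all \(j\).
\end{lemma}
\begin{proof}
We first claim that for every \(m\)
\begin{equation}\label{eq:signs}
\lambda_mv_m\leq1,\qquad \kappa_{m-1}\lambda_mv_{m-1}\geq-1,\qquad \lambda_mv_{m+1}\geq-\kappa_m.
\end{equation}
If \(\lambda_m>0\), the first inequality is assumed, and the other two follow on multiplying \(U_{m-1}(v)\geq0\) and \(U_m(v)\geq0\) by \(\lambda_m\).
Suppose that \(\lambda_m\leq0\).
Since \(f\) is interior to \(Q\), we have \(\lambda_{m-1}>-\kappa_{m-1}\lambda_m\geq0\) and \(\kappa_m\lambda_{m+1}>-\lambda_m\geq0\).
Thus \(v_{m\pm1}\leq1/\lambda_{m\pm1}\), and so
\[
\kappa_{m-1}\lambda_mv_{m-1}\geq\frac{\kappa_{m-1}\lambda_m}{\lambda_{m-1}}>-1,\qquad
\lambda_mv_{m+1}\geq\frac{\lambda_m}{\lambda_{m+1}}>-\kappa_m.
\]
Multiplying \(U_m(v)\geq0\) by \(\lambda_m\) now gives \(\kappa_m\lambda_mv_m\leq-\lambda_mv_{m+1}<\kappa_m\), which proves the claim.

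For an affine function \(g\) put \(\Phi_j(g)\coloneqq\gamma_jg(q_j)+v_jg(f)\).
By \eqref{eq:vertex} and \eqref{eq:signs} we have \(\Phi_j(\ell_j)\leq0\) and \(\Phi_j(\ell_{j\pm1})\geq0\).
Since \(\ell_{j+2}=\ell_{j-1}+\ell_{j+1}-\ell_j\) and \(1=\ell_{j-1}+\ell_{j+1}\), we obtain
\begin{equation}\label{eq:Phi}
\Phi_j(\ell_m)\geq0\quad\text{for }m\neq j,\qquad\text{and}\qquad\gamma_j+v_j=\Phi_j(1)\geq0.
\end{equation}
Now define
\[
g_j\coloneqq(1+\kappa_j\lambda_{j+1}v_j)\,\ell_j+\kappa_j(1-\lambda_jv_j)\,\ell_{j+1}.
\]
Both coefficients are non-negative by \eqref{eq:signs}.
Direct substitution gives \(g_j(f)=\lambda_j+\kappa_j\lambda_{j+1}>0\) and \(\Phi_j(g_j)=0\).
Therefore
\[
\Phi_{j+1}(g_j)=\kappa_j\Phi_j(g_j)+\Phi_{j+1}(g_j)=D_jg_j(p_j)+U_j(v)g_j(f)\geq0,
\]
and \(\Phi_{j+2}(g_j)\) and \(\Phi_{j+3}(g_j)\) are non-negative by \eqref{eq:Phi}.

Choose \(m\) with \(\lambda_m>0\) and \(\lambda_mv_m=1\), so that \(\Phi_m(\ell_m)=0\), and let
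\[
T\coloneqq\{\ell_m\geq0,\ g_{m+1}\geq0,\ g_{m+2}\geq0\}.
\]
The three defining functions are non-constant and positive at \(f\).
A lattice point with \(\ell_j,\ell_{j+1}\leq0\) has \(\ell_m\leq0\) if \(j\in\{m-1,m\}\), and it has \(g_j\leq0\) if \(j\in\{m+1,m+2\}\).
Hence \(T\) is a triangle.
Each defining function \(g\) satisfies \(\Phi_j(g)\geq0\) for all \(j\), and so for \(t>\gamma_j+v_j\) we have
\[
t\,g(f+r_j/t)=\Phi_j(g)+(t-\gamma_j-v_j)g(f)>0.
\]
All such \(t\) are positive by \eqref{eq:Phi}. Thus \(\psi_T(r_j)\leq\gamma_j+v_j\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By the definition of \(M_j\), and since \(\mu\leq1\), the vector \(v^j/M_j\) satisfies the hypotheses of Lemma~\ref{lem:build}.
Let \(T_j\) be the resulting triangle and let \(\omega_j\coloneqq D_jM_j/N\).
Applying \eqref{eq:inverse} to \(\gamma\), we find for every \(m\) that
\[
\sum_j\omega_j\psi_{T_j}(r_m)\leq\gamma_m+\frac1N\sum_jD_jv^j_m=\left(1+\frac{1-\mu}N\right)\psi_Q(r_m).
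\]
The four cones \(\cone(r_m,r_{m+1})\) cover the plane.
On each of them \(\psi_Q\) is linear, while \(\sum_j\omega_j\psi_{T_j}\) is sublinear, so the inequality holds everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take \(R=(r_1,\dots,r_4)\) and \(z_j\coloneqq M_{j-1}+\kappa_jM_j\).
Then \(\sum_jz_jv_j=\sum_jM_jU_j(v)\) for all \(v\in\RR^4\).
In particular \(\sum_jz_j\psi_Q(r_j)=N\).

Let \(T\) be any triangle and put \(v_j\coloneqq\psi_T(r_j)-\gamma_j\).
As \(\psi_T(p_j-f)\geq1\), equation \eqref{eq:rays} and sublinearity give \(U_j(v)\geq0\).
Each \(p_j\) lies on or beyond a facet of \(T\), so some affine function \(g\) defining a facet is non-positive at two of these points.
We may take them to be adjacent, say \(p_{m-1}\) and \(p_m\), because \(g(p_1)+g(p_3)=g(p_2)+g(p_4)\).
The point
\[
f+\frac{\lambda_m}{1+\lambda_m\gamma_m}\,r_m
\]
lies between \(f\) and \(q_m\), so \(\ell_{m-1}\) and \(\ell_{m+1}\) are positive there, and \(\ell_m\) vanishes there by \eqref{eq:vertex}.
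It therefore belongs to \(\conv(p_{m-1},p_m)\) and is not interior to \(T\).
This gives \(\psi_T(r_m)\geq\gamma_m+1/\lambda_m\), that is, \(\lambda_mv_m\geq1\).
Since \(\lambda_mv^j_m\leq M_j\) for every \(j\), equation \eqref{eq:inverse} yields
\[
1-\mu\leq(1-\mu)\lambda_mv_m=\sum_jU_j(v)\lambda_mv^j_m\leq\sum_jM_jU_j(v)=\sum_jz_j\psi_T(r_j)-N.
\]
Thus \(z/(N+1-\mu)\) lies in \(C_3(R,f)\).
It must be scaled by at least \((N+1-\mu)/N\) to satisfy the cut from \(Q\).
\end{proof}

\section{The Triangle Closure}
\label{sec:triangle}

It remains to maximise \((1-\mu)/N\).
For the quadrilateral in Figure~\ref{fig:quad}, with \(f\) at its centre, we have \(\mu=\frac1{16}\) and \(N=\frac{15}2\), which recovers the lower bound \(9/8\) of \cite{ACGT}.
Larger values occur when \(f\) approaches a lattice point.

\begin{lemma}\label{lem:N}
For all positive \(\kappa_1,\dots,\kappa_4\) and all \(f\in\RR^2\) we have \(N\geq2+2\sqrt2\).
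\end{lemma}
\begin{proof}
If \(\lambda_m<0\) then \(\lambda_{m+2}>1\), and replacing \((\lambda_m,\lambda_{m+2})\) by \((0,1)\) increases no \(M_j\).
By continuity we may therefore assume that every \(\lambda_j\) is positive.
Put
\[
k_j\coloneqq\frac{\kappa_j\lambda_{j+1}}{\lambda_j},\qquad y_j\coloneqq\frac{M_j}{\lambda_{j+1}}=\max\{1,k_{j+1}k_{j+2}\}.
\]
Then
\[
D_jM_j=y_j\left(\lambda_{j+1}+k_j\lambda_j+k_{j-1}k_j\lambda_{j-1}+\frac{\lambda_{j+2}}{k_{j+1}}\right).
\]
Collecting terms gives \(N=\sum_j\lambda_jN_j\), where
\[
N_j\coloneqq y_{j-1}+k_jy_j+k_jk_{j+1}y_{j+1}+\frac{y_{j-2}}{k_{j-1}}\geq1+k_j+\max\left\{\frac1{k_{j-1}},k_j\right\}.
\]
In particular \(N_j\geq1+2k_j\) and \(N_{j+1}\geq1+1/k_j\), so \(N_j+N_{j+1}\geq2+2\sqrt2\).
Using \(\lambda_{j-1}+\lambda_{j+1}=1\) we conclude that
\[
N=\sum_j\lambda_j\lambda_{j+1}(N_j+N_{j+1})\geq(2+2\sqrt2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_4)=2+2\sqrt2.\qedhere
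\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let \(\alpha\coloneqq1+1/(2+2\sqrt2)=(1+\sqrt2)/2\) and let \(z\in C_3(R,f)\).
We show that \(\alpha z\) satisfies every intersection cut.
Enlarging a lattice-free set strengthens its cut, so by Theorem~\ref{thm:classification} it suffices to treat a quadrilateral \(Q\) as above with \(\mu\leq1\).
Proposition~\ref{prop:upper} and Lemma~\ref{lem:N} give \(\alpha\psi_Q\geq\sum_j\omega_j\psi_{T_j}\).
Since \(z\) satisfies the cut from each \(T_j\), the point \(\alpha z\) satisfies the cut from \(Q\).
Hence \(\rho_3(f)\leq\alpha\).

For the reverse inequality, fix a rational number \(c>0\), and for a large integer \(t\) take
\[
(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(c,\ t,\ 1,\ t^{-2}),\qquad f=(t^{-3},\ 1-t^{-3}).
\]
Then \(\lambda_1=\lambda_2=1-t^{-3}\) and \(\lambda_3=\lambda_4=t^{-3}\).
As \(t\to\infty\) we have \(\mu=c/t\to0\) and
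\begin{align*}
D_1&\to1+c, & D_2&\sim(1+c)t, & D_3&\sim t^2, & D_4&\to1+1/c,\\
M_1&\to1, & M_2&\sim t^{-2}, & M_3&\sim ct^{-2}, & M_4&\to1.
\end{align*}
Thus \(N\to2+2c+1/c\), and Proposition~\ref{prop:lower} gives
\[
\sup_f\rho_3(f)\geq1+\frac1{2+2c+1/c}.
\]
The right-hand side tends to \(\alpha\) as \(c\to1/\sqrt2\).
All the instances used are rational and have four vectors.
\end{proof}

\section{Slicing Lattice-Free Sets}
\label{sec:slices}

We now work in arbitrary dimension.
For a lattice-free set \(L\subseteq\RR^n\) with \(f\) in its interior, let
\[
L^\circ\coloneqq\{a\in\RR^n: a\cdot(x-f)\leq1\text{ for all }x\in L\}.
\]
This compact convex set consists of the linear functions which are bounded above by \(\psi_L\).

\begin{definition}
An \emph{\((m,\alpha)\)-cover} for \(L\) is a list of at most \(m\) vectors \(a_j\in L^\circ\) such that
\[
\max_j\,a_j\cdot(p-f)\geq\frac1\alpha\qquad\text{for all }p\in\ZZ^n.
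\]
\end{definition}

Given such a cover, the polyhedron \(T=\{x:\alpha a_j\cdot(x-f)\leq1\text{ for all }j\}\) is lattice-free, has at most \(m\) facets, and satisfies \(\psi_T\leq\alpha\psi_L\).
So if every \(L\) has an \((i,\alpha)\)-cover, then \(\rho_i(f)\leq\alpha\).

For the rest of this section \(L\) is bounded.
Its width in the direction \(u\in\RR^n\) is
\[
\width_u(L)\coloneqq\max_{x,x'\in L}u\cdot(x-x').
\]
This is a norm in \(u\), and \(\pm u/W\in L^\circ\) whenever \(u\neq0\) and \(W\geq\width_u(L)\).
The \emph{first width} \(w_1\), or lattice width, is the minimum of this norm on \(\ZZ^n\setminus\{0\}\), attained at a primitive vector \(u_1\).
For \(n\geq2\), the \emph{second width} \(w_2\) is its minimum on \(\ZZ^n\setminus\ZZ u_1\), attained at \(u_2\).
We have \(w_1\leq\Flt(n)\).
Also \(\Flt(1)=1\), and taking products with \(\RR\) shows that \(\Flt\) is non-decreasing.

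The simplest covers come from strips.
If \(u\in\ZZ^n\) and \(u\cdot f\) has distance \(\delta>0\) from \(\ZZ\), then
\begin{equation}\label{eq:strip}
\pm\frac{u}{\width_u(L)}\quad\text{is a}\quad\left(2,\frac{\width_u(L)}{\delta}\right)\text{-cover}.
\end{equation}
If instead \(u\) is primitive and \(u\cdot f\in\ZZ\), we pass to the hyperplane \(H=\{x:u\cdot x=u\cdot f\}\).
As \(H\) meets the interior of \(L\), the slice \(L\cap H\) is lattice-free with respect to \(H\cap\ZZ^n\cong\ZZ^{n-1}\).
It has \(f\) in its relative interior, and the denominator of a rational \(f\) is unchanged.
This induction on the dimension is due to Averkov, Basu and Paat \cite{ABP}, who lose a factor of \(4\) at each step.
The following proposition makes the loss additive.

\begin{proposition}\label{prop:lift}
Let \(n\geq2\), and let \(u\in\ZZ^n\) be primitive with \(u\cdot f\in\ZZ\) and \(\width_u(L)\leq W\).
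If the slice \(L\cap H\) has an \((m,\alpha)\)-cover, then \(L\) has both an \((m+2,\max\{\alpha,W\})\)-cover and an \((m+1,\alpha+W)\)-cover.
\end{proposition}
\begin{proof}
The gauge of the slice is the restriction of \(\psi_L\) to \(u^\perp\).
By the Hahn--Banach theorem, the given cover extends to vectors \(a_j\in L^\circ\).
Every lattice point \(p\notin H\) has \(|u\cdot(p-f)|\geq1\), so adding \(\pm u/W\) gives the first cover.

The restrictions of the \(a_j\) to \(u^\perp\) have \(0\) in their convex hull.
Otherwise they would all be negative on some integral vector of \(u^\perp\), and the lattice points of \(H\) far out in that direction would violate the definition of a cover.
Hence some convex combination \(\sum_j\omega_ja_j\) equals \(\beta u\) for a real number \(\beta\).
Replacing \(u\) by \(-u\) if necessary, we may assume that \(\beta\geq0\).
Put
\[
b_0\coloneqq-\frac uW,\qquad b_j\coloneqq\frac{\alpha a_j+u}{\alpha+W}\quad(j\geq1).
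\]
These lie in \(L^\circ\), since \(b_j\) is a convex combination of \(a_j\) and \(u/W\).

Let \(p\in\ZZ^n\) and \(h\coloneqq u\cdot(p-f)\in\ZZ\).
If \(h\leq-1\) then \(b_0\cdot(p-f)\geq1/W\).
If \(h=0\) then some \(j\) has \(\alpha a_j\cdot(p-f)\geq1\), and so \(b_j\cdot(p-f)\geq1/(\alpha+W)\).
If \(h\geq1\) then
\[
\sum_{j\geq1}\omega_jb_j\cdot(p-f)=\frac{(\alpha\beta+1)h}{\alpha+W}\geq\frac1{\alpha+W},
\]
so again some \(j\) has \(b_j\cdot(p-f)\geq1/(\alpha+W)\).
\end{proof}

Applying \eqref{eq:strip} to \(u_1\) may cost a factor as large as \(s\Flt(n)\).
To get close to \(s\), we show that there is a good hyperplane through \(f\) whenever no strip is efficient.

\begin{proposition}\label{prop:dichotomy}
Let \(f\) have denominator \(s\geq2\), let \(F\geq\Flt(n)\) and \(t\geq9F^2\), and put \(W\coloneqq9F^2+4Fs/t\).
Then \(W\leq s+t\), and at least one of the following holds:
\begin{enumerate}[(a)]
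\item \(L\) has a \((2,s+t)\)-cover, or
\item \(n\geq2\) and there is a primitive \(u\in\ZZ^n\) with \(u\cdot f\in\ZZ\) and \(\width_u(L)\leq W\).
\end{enumerate}
\end{proposition}

The proof relies on the fact that a set with large second width has wide slices.
Hamm, Hofscheier and Kasprzyk \cite{HHK} use the first two widths in this way to bound the slices of a lattice polygon from below.
We need a version for convex bodies in any dimension.

\begin{lemma}\label{lem:second}
If \(n\geq2\) and \(w_1>1\), then
\[
w_2\leq\frac{w_1}2+\frac{2w_1}{w_1-1}\Flt(n-1).
\]
\end{lemma}
\begin{proof}
We may assume that \(u_1=e_n\).
The last coordinate maps \(L\) onto an interval \(I\) of length \(w_1\), which contains an integer \(h_0\) at distance at least \((w_1-1)/2\) from both ends.
Write \(L_h\subseteq\RR^{n-1}\) for the slice at height \(h\).
As \(L_{h_0}\) is lattice-free, it has width at most \(\Flt(n-1)\) in some direction \(v\in\ZZ^{n-1}\setminus\{0\}\).

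Let \(\varphi_+(h)\) and \(\varphi_-(h)\) be the maximum and minimum of \(v\) on \(L_h\).
Then \(\varphi_+\) is concave, \(\varphi_-\) is convex, and \(\varphi\coloneqq\varphi_+-\varphi_-\) is non-negative and concave.
For any \(h\in I\), the point \(h_0\) is a convex combination of \(h\) and an end of \(I\) in which \(h\) has weight at least \((w_1-1)/(2w_1)\).
Therefore
\[
\varphi(h)\leq\Omega\coloneqq\frac{2w_1}{w_1-1}\Flt(n-1)\qquad\text{for all }h\in I.
\]
So the concave function \(\varphi_+-\Omega\) lies below the convex function \(\varphi_-\), and by separation there is an affine function \(h\mapsto\tau h+c\) between them.
This means that \(L\) has width at most \(\Omega\) in the direction \((v,-\tau)\).
Rounding \(\tau\) to a nearest integer adds at most \(w_1/2\) to the width, and gives a lattice vector independent of \(e_n\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
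Since \(F\geq1\) we have \(4F/t\leq1\), so \(W\leq s+t\).
Suppose that (a) fails.
If \(u_1\cdot f\in\ZZ\), then \(n\geq2\) because \(f\notin\ZZ^n\), and (b) holds with \(u=u_1\).
Otherwise \(u_1\cdot f\) has distance at least \(1/s\) from \(\ZZ\), and \eqref{eq:strip} gives
\[
w_1>1+t/s.
\]
In particular \(n\geq2\).

For \(j=1,2\) write \(u_j\cdot f=m_j+c_j/s\), where \(m_j\) is a nearest integer.
Then \(c_j\in\ZZ\) and \(c_1\neq0\).
As (a) fails, \eqref{eq:strip} also gives \(|c_j|\leq w_j\).
The vector \(u'\coloneqq c_2u_1-c_1u_2\) is non-zero, and \(u'\cdot f=c_2m_1-c_1m_2\) is an integer.
By Lemma~\ref{lem:second} and \(1+t/s<w_1\leq F\),
\[
\width_{u'}(L)\leq2w_1w_2\leq w_1^2+4F\left(w_1+1+\frac1{w_1-1}\right)\leq9F^2+\frac{4Fs}t=W.
\]
Write \(u'=gu\) with \(u\) primitive and \(g\) a positive integer, so that \(\width_u(L)\leq W/g\).
If \(u\cdot f\) were not an integer, it would have distance at least \(1/g\) from \(\ZZ\), and \eqref{eq:strip} would give a \((2,W)\)-cover.
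This contradicts the failure of (a), so (b) holds.
\end{proof}

\section{The Simplex Closure}
\label{sec:simplex}

Theorem~\ref{thm:simplex} is the combination of Propositions~\ref{prop:cover} and~\ref{prop:pyramid} below.
Note that its lower bound is trivial when \(i>2^{n-1}\).

\subsection{Upper Bounds}

\begin{proposition}\label{prop:cover}
With the notation of Theorem~\ref{thm:simplex}, every lattice-free set \(L\subseteq\RR^n\) with \(f\) in its interior has an \((i,\alpha)\)-cover, where
\[
\alpha=\min\left\{(s+d)F,\ s+4\sqrt{dFs}+9(d+1)F^2\right\}.
\]
\end{proposition}
\begin{proof}
It suffices to treat bounded sets.
Indeed, let \(L_j\) be the intersection of \(L\) with the ball of radius \(j\) about \(f\).
The compact sets \(L_j^\circ\) decrease to \(L^\circ\), so a sequence of \((i,\alpha)\)-covers for the \(L_j\) has a subsequence converging to one for \(L\).

Put \(t\coloneqq9F^2+2\sqrt{dFs}\) and let \((A,W)\) be either of the pairs
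\[
(sF,\ F)\qquad\text{or}\qquad(s+t,\ 9F^2+4Fs/t).
\]
In both cases \(W\leq A\).
Moreover, consider a bounded lattice-free set of dimension \(k\leq n\), with a marked interior point \(f\) of denominator \(s\).
Either it has a \((2,A)\)-cover, or \(k\geq2\) and it has width at most \(W\) in a primitive direction \(u\) with \(u\cdot f\in\ZZ\).
For the first pair this follows by considering \(u_1\) and using \eqref{eq:strip}.
For the second it is Proposition~\ref{prop:dichotomy}.

We show by induction on \(k\) that every such set has a \((2k-e,A+eW)\)-cover for each \(e=0,\dots,k-1\).
A \((2,A)\)-cover serves for all \(e\), which settles the case \(k=1\).
If there is no such cover, we apply Proposition~\ref{prop:lift} to the slice through \(f\) orthogonal to \(u\).
For \(e=0\), a \((2k-2,A)\)-cover for the slice lifts to a \((2k,A)\)-cover.
For \(e\geq1\), a \((2k-e-1,A+(e-1)W)\)-cover for the slice lifts to a \((2k-e,A+eW)\)-cover.
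This completes the induction.

Now take \(k=n\) and \(e=d\).
For the first pair \(A+dW=(s+d)F\).
For the second we have \(4dFs/t\leq2\sqrt{dFs}\), so \(A+dW\leq s+4\sqrt{dFs}+9(d+1)F^2\).
\end{proof}

\subsection{Lower Bounds}

We use a pyramid whose apex is close to a lattice hyperplane, in the spirit of the inapproximability results of \cite{ABP}.
The vectors are weighted so that a polyhedron with few facets is weak on nearly all of the weight.

\begin{proposition}\label{prop:pyramid}
Let \(n\geq2\) and \(2\leq i\leq2^{n-1}\), and let \(f\) have denominator \(s\geq2\).
Then
\[
\rho_i(f)\geq\left(1-\frac{i-1}{2^{n-1}}\right)(s+1).
\]
\end{proposition}
\begin{proof}
After a change of basis, \(sf=ge_n\) with \(g\) coprime to \(s\).
Translating \(f\) by \(e_1\) makes \(sf\) primitive, so after another change of basis we may assume that \(f=-e_n/s\).

Let \(V\coloneqq\{0,1\}^{n-1}\times\{0\}\), let \(c\) be its centre, and let
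\[
O\coloneqq\Big\{x\in\RR^n: x_n=0,\ \sum_{j<n}|x_j-\tfrac12|<\tfrac{n-1}2\Big\}.
\]
The set \(O\) contains no lattice points, but it contains the midpoint of any two distinct points of \(V\).
Let \(\Gamma\) be the open convex cone generated by \(O-f\), and put \(h(r)\coloneqq s\,e_n\cdot r\).
If \(r\in\Gamma\) and \(h(r)<s+1\), then \(f+r\notin\ZZ^n\).
Indeed, its last coordinate \((h(r)-1)/s\) is an integer only when \(h(r)=1\), and then \(f+r\in O\).

Let \(q_0\coloneqq(1,\dots,1)\) and \(V'\coloneqq V\cup\{q_0\}\).
The segment from \(f\) to \(q_0\) meets \(O\) at \(\frac1{s+1}(1,\dots,1,0)\), so \(q_0-f\in\Gamma\).
For \(p\in V\), \(q\in V'\setminus\{p\}\) and \(0<\eta<1\) define
\[
r_p\coloneqq p-f+\eta^2(c-p),\qquad r_{pq}\coloneqq\tfrac12(p+q)-f-\eta(1-\eta)(c-p).
\]
For small \(\eta\) all these vectors lie in \(\Gamma\).
Let \(R\) be the list of them, and let \(z\) give weight \(1\) to each \(r_p\) and weight \(\eta\) to each \(r_{pq}\).
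Notice that
\begin{equation}\label{eq:segment}
f+(1-\eta)r_p+\eta r_{pq}=p+\tfrac\eta2(q-p)\in\conv(p,q).
\end{equation}

Let \(T\) be a lattice-free polyhedron with at most \(i\) facets and with \(f\) in its interior.
Assign to each point of \(V'\) a facet of \(T\) which it lies on or beyond.
As \(|V'|>i\), at most \(i-1\) points have a facet to themselves.
If \(p\in V\) shares its facet with \(q\), then \(\conv(p,q)\) misses the interior of \(T\), and \eqref{eq:segment} gives \(\psi_T(r_p)+\eta\psi_T(r_{pq})\geq1\).
Summing over such \(p\), we see that
\[
\frac{z}{2^{n-1}-i+1}\in C_i(R,f).
\]

On the other hand, fix \(0<\tau<s+1\).
The convex hull of \(f\) and the points \(f+\tau r/h(r)\), for \(r\in R\), is compact and contains no lattice points.
Adding a small cube centred at the origin gives a lattice-free polytope \(L\) with \(f\) in its interior and \(\psi_L(r)\leq h(r)/\tau\) for all \(r\in R\).
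Since \(h(r_p)=1\) and \(h(r_{pq})\) does not depend on \(\eta\),
\[
\sum_{r\in R}z_r\psi_L(r)\leq\frac{2^{n-1}+O(\eta)}\tau.
\]
Hence \(\rho_i(f)\geq\tau(2^{n-1}-i+1)/(2^{n-1}+O(\eta))\).
The result follows as \(\eta\to0\) and \(\tau\to s+1\).
\end{proof}

\begin{remark}\label{rem:single}
In the last proof, every \(T\) satisfies \(\psi_T(r)\geq1\) for some \(r=(1-\eta)r_p+\eta r_{pq}\), while \(\psi_L(r)\leq(1+O(\eta))/\tau\).
So for \(i\leq2^{n-1}\) the factor \(\alpha\) in Proposition~\ref{prop:cover} cannot be smaller than \(s+1\).

Nor can it be independent of \(n\).
Take \(f=(\frac12,\dots,\frac12)\) and \(L=\{x:\|x-f\|_1\leq n/2\}\), so that \(L^\circ=[-2/n,2/n]^n\).
By Hoeffding's inequality, each \(a\in L^\circ\) satisfies \(a\cdot(p-f)\geq1/\alpha\) for a proportion at most \(\exp(-n/(2\alpha^2))\) of the points \(p\in\{0,1\}^n\).
Thus every \((i,\alpha)\)-cover for \(L\) has \(\alpha\geq\sqrt{n/(2\ln i)}\).
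\end{remark}

\end{document}
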